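\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ha}{\widehat a}
\newcommand{\Kb}{\overline K}
\newcommand{\eb}{\overline e}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\biex}{biex}
\DeclareMathOperator{\sa}{sa}

\title[The graph $a$-Tur\'an theorem with prescribed edges]
{The graph $a$-Tur\'an theorem with a prescribed number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi and Yoon proved that the Tur\'an graph~$T_r(n)$ maximizes the graph $a$-numbers among $K_{r+1}$-free graphs on~$n$ vertices.
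We show that their theorem is the endpoint of a Kruskal--Katona type theorem.
For every~$z\ge n/r$, the join of an independent set of size~$z$ with~$T_{r-1}(n-z)$ maximizes all $a$-numbers among the $K_{r+1}$-free graphs on~$n$ vertices with at most as many edges.
This gives the optimal linear bound for~$a_i$ in terms of the number of edges.
For every nonbipartite forbidden graph, we determine the order of the error term in the Erd\H{o}s--Stone theorem for $a$-numbers, uniformly in all degrees, and we solve the problem exactly when there is a color-critical edge.
For bipartite forbidden graphs other than stars, we find the asymptotic maximum in all but boundedly many degrees.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We work with finite simple graphs.
A graph~$G$ has vertex set~$V(G)$ and $e(G)$ edges, and~$\eb(G)$ counts its nonadjacent pairs.
Induced subgraphs are written~$G[S]$, and~$G\vee G'$ is the join of~$G$ and~$G'$.
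The complete and the edgeless graph on~$n$ vertices are~$K_n$ and~$\Kb_n$.
We put~$x_+=\max\{x,0\}$.

Let~$T_r(n)$ be the \emph{Tur\'an graph}, that is, the complete $r$-partite graph on~$n$ vertices with parts as equal as possible, and put~$t_r(n)=e(T_r(n))$.
Let~$\ex(n,H)$ be the largest number of edges in a graph on~$n$ vertices that is \emph{$H$-free}, meaning that it has no subgraph isomorphic to~$H$.
Tur\'an~\cite{Turan} showed that~$T_r(n)$ is the only extremal graph for~$H=K_{r+1}$.
If~$\chi(H)=r+1$, then $\ex(n,H)=t_r(n)+o(n^2)$ by the Erd\H{o}s--Stone theorem~\cite{ES}.
If moreover~$r\ge2$ and~$H$ has a \emph{color-critical} edge, one whose deletion lowers~$\chi(H)$, then~$T_r(n)$ is again the only extremal graph for large~$n$, by a theorem of Simonovits~\cite{Sim68}.
Another classical refinement, of Kruskal--Katona type, prescribes the number of edges and maximizes the number of cliques or of independent sets; see~\cite{Frohmader,CR}.

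This paper treats these questions for the $a$-numbers of Choi and Park~\cite{CP}.
Let~$\cE(G)$ be the family of sets~$S\subseteq V(G)$ for which~$G[S]$ has no component of odd order.
Set~$\sa(G)=1$ if~$G$ has no vertices, $\sa(G)=0$ if~$V(G)\notin\cE(G)$, and $\sa(G)=-\sum_{S\subsetneq V(G)}\sa(G[S])$ otherwise.
Then
$$
a(G)=|\sa(G)|
\qquad\text{and}\qquad
a_i(G)=\sum_{S\subseteq V(G),\ |S|=2i}a(G[S]).
$$
Thus~$a_1(G)=e(G)$.
By~\cite{CP}, $a_i(G)$ is the $i$th rational Betti number of the real toric manifold of the graph associahedron of~$G$, so each result below is also a statement about these Betti numbers.

Choi and Yoon~\cite[Theorem~1.1 and Remark~4.4]{CY} recently proved that, for~$1\le i\le n/2$, the graph~$T_r(n)$ is the unique maximizer of~$a_i$ among $K_{r+1}$-free graphs~$G$ on~$n$ vertices, and that
\begin{equation}\label{eq:old}
a_i(T_r(n))-a_i(G)\ge\frac{t_r(n)-e(G)}{n-1}.
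\end{equation}
Our main result replaces~$T_r(n)$ by a family of extremal graphs whose edge numbers run from~$t_r(n)$ down to zero.
For~$n,r\ge2$ and an integer~$z$ with~$n/r\le z\le n$, let
$$
T_r(n,z)=\Kb_z\vee T_{r-1}(n-z).
$$
This is~$T_r(n)$ for~$z=\lceil n/r\rceil$ and~$\Kb_n$ for~$z=n$, and its number of edges decreases strictly with~$z$.
Let~$f_i\colon[0,t_r(n)]\to\mathbb R$ be the function that sends $e(T_r(n,z))$ to~$a_i(T_r(n,z))$ for every~$z$ and is linear between consecutive such points.

\begin{theorem}\label{thm:main}
Let~$r\ge2$ and~$1\le i\le n/2$.
The function~$f_i$ is strictly increasing and convex, and every $K_{r+1}$-free graph~$G$ on~$n$ vertices satisfies
$$
a_i(G)\le f_i(e(G)).
$$
In particular, if~$n/r\le z\le n$ and~$e(G)\le e(T_r(n,z))$, then
$$
a_i(G)\le a_i(T_r(n,z)).
$$
For~$i\ge2$ and~$4\le z<n$, the last inequality is an equality only if~$G\cong T_r(n,z)$.
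\end{theorem}

The case~$z=\lceil n/r\rceil$, together with Tur\'an's theorem, is the theorem of Choi and Yoon.
For~$r\ge n$ no clique is forbidden, and we find that $\Kb_z\vee K_{n-z}$ maximizes all $a$-numbers among the graphs of its order and size.
Convexity gives the best possible form of~\eqref{eq:old}.

\begin{corollary}\label{cor:ratio}
Under the hypotheses of Theorem~\ref{thm:main},
$$
\frac{a_i(G)}{a_i(T_r(n))}\le\frac{e(G)}{t_r(n)}.
$$
Equivalently, \eqref{eq:old} holds with~$1/(n-1)$ replaced by~$a_i(T_r(n))/t_r(n)$.
No larger factor is possible.
\end{corollary}

For fixed~$i$, the new factor has order~$n^{2i-2}$.

Now let~$\ex_i(n,H)$ be the maximum of~$a_i$ over $H$-free graphs on~$n$ vertices.
For fixed~$i$ and~$\chi(H)=r+1$, it is shown in~\cite[Theorem~1.2]{CY} that $\ex_i(n,H)=a_i(T_r(n))+o(n^{2i})$.
Our second result gives the order of the error term and lets~$i$ depend on~$n$.

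\begin{theorem}\label{thm:nonbip}
Let~$\chi(H)=r+1\ge3$.
There are~$c,C,n_1>0$, depending only on~$H$, such that the following hold for all~$n\ge n_1$ and all~$1\le i\le n/2$.
\begin{enumerate}
\item\label{nb1} We have
$$
c\,\frac{\ex(n,H)-t_r(n)}{n^2}
\le\frac{\ex_i(n,H)}{a_i(T_r(n))}-1
\le C\,\frac{\ex(n,H)-t_r(n)}{n^2}.
$$
\item\label{nb2} Suppose that, for some fixed~$q\ge0$ and all large~$u$, the only $H$-free graph with~$u$ vertices and~$\ex(u,H)$ edges is~$K_q\vee T_r(u-q)$.
Then $K_q\vee T_r(n-q)$ is the only $H$-free graph on~$n$ vertices attaining~$\ex_i(n,H)$.
\end{enumerate}
In particular, $T_r(n)$ attains~$\ex_i(n,H)$ if and only if~$H$ has a color-critical edge, and it is then the only graph that does.
\end{theorem}

By~\cite[Theorem~2.2]{Sim74}, the hypothesis of~\eqref{nb2} holds whenever~$H$ can be made $r$-colorable by deleting~$q+1$ edges but not by deleting~$q$ vertices.
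Examples are disjoint unions of copies of~$K_{r+1}$, the Petersen graph and the dodecahedron.

For bipartite~$H$, the result of~\cite{CY} says only that~$\ex_i(n,H)=o(n^{2i})$.
Our third result finds the main term.

\begin{theorem}\label{thm:bip}
Let~$H$ be bipartite, let~$p$ be the least size of a color class in a proper $2$-coloring of~$H$, and assume~$p\ge2$.
Let~$\sigma\ge1$ be a real number with~$\ex(n,H)=O(n^{2-1/\sigma})$.
\begin{enumerate}
\item\label{b1} As~$n\to\infty$, uniformly for~$\sigma<i\le n/2$,
$$
\ex_i(n,H)=(p-1+o(1))\,a_i(K_{1,n-1}).
$$
\item\label{b2} If~$\ex(n,H)=\Theta(n^{2-1/\sigma})$ and~$1\le i\le\sigma$, then $\ex_i(n,H)=\Theta(\ex(n,H)^i)$.
\end{enumerate}
\end{theorem}

One may always take~$\sigma=p$, by the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}.
Theorem~\ref{thm:nonbip} parallels results of Ma and Qiu~\cite{MQ} on clique counts.
Theorem~\ref{thm:bip} parallels the phase transition for degree powers found by F\"uredi and K\"undgen~\cite{FK} and sharpened by Gao, Liu, Ma and Pikhurko~\cite{GLMP}.

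We rely on the auxiliary invariant~$\ha_i$ of~\cite{CY} and on its edge addition formula.
In place of the symmetrization used there, we use a majorization argument along a vertex ordering.
Section~\ref{sec:bound} bounds~$a_i$ in terms of an arbitrary ordering, and Section~\ref{sec:greedy} proves the majorization for a greedy one.
Sections~\ref{sec:main}, \ref{sec:nonbip} and~\ref{sec:bip} contain the proofs of the three theorems.

\section{An ordering bound for graph $a$-numbers}\label{sec:bound}

We first recall the homological description of $a$-numbers in an explicit form.
A \emph{flag} of a set~$S$ of size~$2i$ is a chain $S_1\subset\cdots\subset S_i=S$ with~$|S_j|=2j$.
Let~$Z(S)$ be the space of $\Q$-valued functions on flags of~$S$ that sum to zero whenever one member~$S_j$ with~$j<i$ varies and all the others are fixed.
For~$|S|\le2$ this means~$Z(S)=\Q$.
These are the top-dimensional cycles of the order complex of the nonempty proper even subsets of~$S$.
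For a graph~$G$ and a nonempty even set~$S\subseteq V(G)$, define
\begin{align*}
Z_G(S)&=\{\omega\in Z(S)\mid\omega\text{ is supported on flags with all }S_j\in\cE(G)\},\\
\widehat Z_G(S)&=\{\omega\in Z(S)\mid\omega\text{ is supported on flags with }S_1\text{ an edge of }G\}.
\end{align*}
Then~$a(G[S])=\dim Z_G(S)$; see~\cite{CP} and~\cite[(2.2)]{CY}.
In particular, $\dim Z(S)=a(K_{2i})$.
This is the secant number~$E_{2i}$, so that~$a_i(K_n)=E_{2i}\binom n{2i}$~\cite{CP}.
The invariant of~\cite[Definition~2.2]{CY} is given by~$\ha_0(G)=1$ and
$$
\ha_i(G)=\sum_{|S|=2i}\dim\widehat Z_G(S)\qquad(i\ge1).
$$
It is nonnegative and does not decrease when edges are added.

\begin{proposition}[{\cite[Proposition~2.4 and Lemma~3.2]{CY}}]\label{prop:CY}
Let~$G$ be a graph.
\begin{enumerate}
\item $a_i(G)\le\ha_i(G)$ for all~$i$, with equality if~$G$ is complete multipartite.
\item Let~$u,v$ be distinct nonadjacent vertices, let~$Y$ be the set of the other vertices adjacent to neither of them, and let $R=G[Y]\vee K_{|V(G)|-2-|Y|}$.
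Then $\ha_i(G+uv)=\ha_i(G)+\ha_{i-1}(R)$ for~$i\ge1$.
\end{enumerate}
\end{proposition}

From now on~$1\le i\le n/2$.
Write~$S_{N,y}=\Kb_y\vee K_{N-y}$, and put
$$
\lambda_k=a_{i-1}(S_{n-2,k-1})\quad(1\le k\le n-1),\qquad
\lambda_n=0,\qquad
\Lambda(m)=\sum_{k=1}^m\lambda_k.
$$
Note that~$\lambda_1=a_{i-1}(K_{n-2})>0$.

Fix an ordering~$v_1,\dots,v_n$ of the vertices of~$G$.
Let~$X_t$ be the set of vertices that precede~$v_t$ and are not adjacent to it, and put
$$
m_t=|X_t|,\qquad N_k(G)=|\{t\mid m_t\ge k\}|.
$$
Then $\sum_{k\ge1}N_k(G)=\sum_tm_t=\eb(G)$.
If~$K$ is complete multipartite with parts of sizes~$n_j$, then for every ordering
\begin{equation}\label{eq:Nmulti}
N_k(K)=\sum_j(n_j-k)_+.
\end{equation}

\begin{lemma}\label{lem:order}
For every ordering of a graph~$G$ on~$n$ vertices,
\begin{equation}\label{eq:order}
\ha_i(G)\le a_i(K_n)-\sum_{t=1}^n\Lambda(m_t)=a_i(K_n)-\sum_{k=1}^{n-1}N_k(G)\lambda_k,
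\end{equation}
with equality if~$G$ is complete multipartite.
If some~$X_t$ has at least three elements and is not independent, then the right side may be lowered by~$\lambda_1-\lambda_3$.
\end{lemma}

\begin{proof}
We complete~$G$ to~$K_n$ as follows.
For~$t=n,n-1,\dots,1$ in turn, join~$v_t$ to the vertices of~$X_t$, one at a time.
While~$v_t$ is being treated, each later vertex is adjacent to all others, and the subgraph induced on the earlier vertices is still that of~$G$.

Consider the step at which~$v_t$ has a set~$X\subseteq X_t$ of~$k$ non-neighbors left and is joined to~$u\in X$.
The set~$Y$ of Proposition~\ref{prop:CY} lies in~$X\setminus\{u\}$.
Hence~$R$ has a spanning subgraph isomorphic to~$S_{n-2,k-1}$, and~$R\cong S_{n-2,k-1}$ if~$X$ is independent.
So this step raises~$\ha_i$ by at least~$\lambda_k$, and by exactly~$\lambda_k$ if~$X$ is independent.
Summing over all steps gives~\eqref{eq:order}.
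In a complete multipartite graph each~$X_t$ lies in one part, so equality holds.

Finally, let~$u,x,y\in X_t$ be distinct, with~$xy$ an edge.
Treat~$u,x,y$ last, in this order.
At the step~$k=3$ we have~$Y\subseteq\{x,y\}$, so~$R=K_{n-2}$ and the gain is~$\lambda_1$.
\end{proof}

\begin{lemma}\label{lem:lambda}
The sequence~$\lambda_1,\dots,\lambda_{n-1}$ is nonnegative, nonincreasing and concave.
If~$i\ge2$, then~$\lambda_k>\lambda_{k+1}$ for~$2\le k\le n-2$.
For~$n\ge5$,
\begin{equation}\label{eq:chord}
\lambda_1-\lambda_k\le\frac{k-1}{n-2}\,\lambda_1\quad(1\le k\le n-1),
\qquad
\lambda_k\ge\frac{\lambda_1}3\quad(1\le k\le\lceil n/2\rceil).
\end{equation}
\end{lemma}

\begin{proof}
For~$i=1$ the sequence is constant.
For~$i\ge2$, let~$\lambda'_\ell\ge0$ be the corresponding numbers for the pair~$(n-2,i-1)$.
By~\eqref{eq:Nmulti} and the equality case of Lemma~\ref{lem:order},
$$
\lambda_k=a_{i-1}(K_{n-2})-\sum_{\ell\ge1}(k-1-\ell)_+\lambda'_\ell.
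$$
Hence $\lambda_k-\lambda_{k+1}=\lambda'_1+\cdots+\lambda'_{k-1}$ for~$1\le k\le n-2$.
This is nonnegative and nondecreasing in~$k$, and it is positive for~$k\ge2$ because~$\lambda'_1>0$.
The first bound in~\eqref{eq:chord} follows from concavity and~$\lambda_{n-1}\ge0$, and it implies the second.
\end{proof}

The graph~$\Kb_n$ has~$m_t=t-1$ and~$\ha_i(\Kb_n)=0$.
Thus $a_i(K_n)=\sum_t\Lambda(t-1)$, and~\eqref{eq:order} can be written as
\begin{equation}\label{eq:vertex}
\ha_i(G)\le\sum_{t=1}^n\bigl(\Lambda(t-1)-\Lambda(m_t)\bigr).
\end{equation}
Applying the equality case to a star with its center last, we obtain
\begin{equation}\label{eq:star}
a_i(K_{1,n-1})=\Lambda(n-1)\ge a_i(K_n)/n.
\end{equation}
We need one more estimate.
The positive numbers~$E_{2j}/(2j)!$ are the Taylor coefficients of~$\sec x$, and are asymptotic to~$2(2/\pi)^{2j+1}$.
Since $a_i(K_n)=\frac{E_{2i}}{(2i)!}\cdot\frac{n!}{(n-2i)!}$, it follows that for fixed~$k$, uniformly for~$k\le i\le n/2$,
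\begin{equation}\label{eq:euler}
a_{i-k}(K_{n-2k})=\Theta\bigl(n^{-2k}a_i(K_n)\bigr).
\end{equation}

\section{Greedy orderings}\label{sec:greedy}

Since~$\lambda_k$ is nonincreasing, \eqref{eq:order} is controlled by the partial sums
$$
P_s(G)=\sum_{k=1}^sN_k(G)=\sum_{t=1}^n\min\{m_t,s\}.
$$
Indeed, let~$M_1,\dots,M_{n-1}$ be real numbers and put $D_s=P_s(G)-\sum_{k\le s}M_k$.
Summation by parts in~\eqref{eq:order} gives
\begin{equation}\label{eq:abel}
a_i(G)\le\ha_i(G)\le\Bigl(a_i(K_n)-\sum_{k=1}^{n-1}M_k\lambda_k\Bigr)-\sum_{s=1}^{n-1}D_s(\lambda_s-\lambda_{s+1}).
\end{equation}
If~$M_k=N_k(K)$ for a complete multipartite graph~$K$ on~$n$ vertices, the expression in large parentheses is~$a_i(K)$.

\begin{lemma}\label{lem:partial}
Let~$s\ge1$, and let~$G$ and~$K$ be ordered graphs on~$n$ vertices, with~$K$ complete multipartite.
\begin{enumerate}
\item $P_s(G)\ge\eb(G[U])+s(n-|U|)$ for some~$U\subseteq V(G)$.
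\item $P_s(K)\le\eb(K[U])+s(n-|U|)$ for every~$U\subseteq V(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), take~$U=\{v_t\mid m_t<s\}$.
Each nonadjacent pair in~$U$ is counted by~$m_t$ for its later vertex~$v_t$, and each vertex outside~$U$ contributes~$s$.
For~(2), we may order~$U$ first, by~\eqref{eq:Nmulti}.
Then the vertices of~$U$ contribute at most~$\eb(K[U])$, and each other vertex at most~$s$.
\end{proof}

Call an ordering \emph{greedy} if each~$v_t$ has maximum degree in~$G[\{v_1,\dots,v_t\}]$.
Every graph has one, obtained by choosing~$v_n,v_{n-1},\dots$ successively.
It is the smallest-last ordering~\cite{MB} of the complement.

\begin{lemma}\label{lem:drop}
For a greedy ordering, $N_{k+1}(G)\le(N_k(G)-1)_+$ for all~$k\ge1$.
\end{lemma}

\begin{proof}
In~$G[\{v_1,\dots,v_{t+1}\}]$ the vertex~$v_t$ has at most~$m_t+1$ non-neighbors, and~$v_{t+1}$ has no more than~$v_t$.
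So~$m_{t+1}\le m_t+1$.
As~$m_1=0$, the sequence~$(m_t)$ takes every integer value between zero and its maximum.
Hence $N_k(G)-N_{k+1}(G)\ge1$ whenever~$N_k(G)>0$.
\end{proof}

Fix~$r\ge2$.
For real~$\zeta\in[\lceil n/r\rceil,n]$, put
$$
N_k^\zeta=\max\{n-rk,\ \zeta-k,\ 0\},
\qquad
e^\zeta=\binom n2-\sum_{k=1}^{n-1}N_k^\zeta.
$$
If~$z$ is an integer in this range, no part of~$T_{r-1}(n-z)$ is larger than~$z$, and~\eqref{eq:Nmulti} gives
$$
N_k(T_r(n,z))=(z-k)_++(n-z-(r-1)k)_+=N_k^z.
$$
In particular, $e^z=e(T_r(n,z))$.
The next proposition is the combinatorial core of the paper.

\begin{proposition}\label{prop:major}
Let~$G$ be a greedily ordered graph on~$n$ vertices, and let~$\varepsilon\ge0$.
Suppose that~$e(G)\le e^\zeta+\varepsilon$, and that $e(G[U])\le t_r(|U|)+\varepsilon$ for every~$U\subseteq V(G)$.
Then
$$
D_s=\sum_{k=1}^s\bigl(N_k(G)-N_k^\zeta\bigr)\ge-\varepsilon
\qquad(0\le s\le n-1).
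$$
\end{proposition}

\begin{proof}
Let~$x=\lfloor(n-\zeta)/(r-1)\rfloor$, so that~$x\le\zeta$.
Then $N_k^\zeta=n-rk=N_k(T_r(n))$ for~$k\le x$, and $N_k^\zeta=(\zeta-k)_+$ for~$k>x$.
Clearly~$D_0=0$.

Let~$1\le s\le x$.
Take~$U$ as in Lemma~\ref{lem:partial}(1) and put~$u=|U|$.
Since~$T_r(u)$ is an induced subgraph of~$T_r(n)$, Lemma~\ref{lem:partial}(2) gives
$$
P_s(G)\ge\eb(T_r(u))-\varepsilon+s(n-u)\ge P_s(T_r(n))-\varepsilon.
$$
Thus~$D_s\ge-\varepsilon$.

Let~$s>x$.
If~$N_k(G)\ge N_k^\zeta$ for all~$x<k\le s$, then~$D_s\ge D_x\ge-\varepsilon$.
Otherwise~$N_k(G)<\zeta-k$ for some~$x<k\le s$.
By Lemma~\ref{lem:drop}, every~$\ell>k$ then satisfies
$$
N_\ell(G)\le\bigl(N_k(G)-(\ell-k)\bigr)_+\le(\zeta-\ell)_+=N_\ell^\zeta.
$$
Therefore $D_s\ge D_{n-1}=e^\zeta-e(G)\ge-\varepsilon$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For an integer~$z$ with~$n/r\le z\le n-1$, let~$J_z$ be the set of integers~$k$ with $(n-z)/(r-1)\le k\le z$.
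It is a subinterval of~$\{1,\dots,n-1\}$ containing~$z$.
For~$z\le\zeta\le z+1$, the difference $N_k^\zeta-N_k^z$ equals~$\zeta-z$ if~$k\in J_z$, and zero otherwise.
Indeed, $n-rk\ge z+1-k$ for~$k$ below~$J_z$, while $z+1-k\le0$ for~$k$ above~$J_z$.
So each~$N_k^\zeta$ is linear in~$\zeta$ between consecutive integers, and the equality case of Lemma~\ref{lem:order} yields
\begin{equation}\label{eq:f}
f_i(e^\zeta)=a_i(K_n)-\sum_{k=1}^{n-1}N_k^\zeta\lambda_k
\qquad(\lceil n/r\rceil\le\zeta\le n).
\end{equation}

\begin{lemma}\label{lem:convex}
The function~$f_i$ is strictly increasing and convex.
\end{lemma}

\begin{proof}
By~\eqref{eq:f}, the slope of~$f_i$ on~$[e^{z+1},e^z]$ is the mean of~$\lambda_k$ over~$k\in J_z$.
The leftmost slope is~$\Lambda(n-1)/(n-1)>0$.
It remains to show that the mean over~$J_{z+1}$ is at most the mean over~$J_z$, for~$z\le n-2$.

Write~$J_z=[\alpha,z]$.
Then~$J_{z+1}$ is~$[\alpha,z+1]$ or~$[\alpha-1,z+1]$.
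In the first case the claim holds because~$\lambda_k$ is nonincreasing.
In the second, concavity gives $\lambda_{\alpha-1}+\lambda_{z+1}\le\lambda_k+\lambda_{\alpha+z-k}$ for every~$k\in J_z$, and we average over~$k$.
\end{proof}

We prove the inequality of Theorem~\ref{thm:main} in a form that applies to all graphs.

\begin{proposition}\label{prop:all}
Let~$G$ be a graph on~$n$ vertices, and let~$\varepsilon\ge0$ satisfy $e(G[U])\le t_r(|U|)+\varepsilon$ for all~$U\subseteq V(G)$.
Then
$$
a_i(G)\le f_i\bigl(\min\{e(G),t_r(n)\}\bigr)+\varepsilon\,a_{i-1}(K_{n-2}).
$$
\end{proposition}

\begin{proof}
Choose~$\zeta$ with~$e^\zeta=\min\{e(G),t_r(n)\}$, and order~$G$ greedily.
Apply~\eqref{eq:abel} with~$M_k=N_k^\zeta$.
We have~$D_s\ge-\varepsilon$ by Proposition~\ref{prop:major}, and the numbers~$\lambda_s-\lambda_{s+1}$ are nonnegative with sum~$\lambda_1$.
Now use~\eqref{eq:f}.
\end{proof}

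\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Tur\'an's theorem, Proposition~\ref{prop:all} applies with~$\varepsilon=0$.
Together with Lemma~\ref{lem:convex}, this proves everything except the last sentence.

Let~$i\ge2$ and~$4\le z<n$, and put~$K=T_r(n,z)$.
Suppose that~$e(G)\le e(K)$ and~$a_i(G)=a_i(K)$.
Since~$f_i$ is strictly increasing, $e(G)=e(K)$.
Order~$G$ greedily and apply~\eqref{eq:abel} with~$M_k=N_k^z$.
All~$D_s$ are nonnegative, so~\eqref{eq:order} is an equality, and Lemma~\ref{lem:lambda} forces~$D_s=0$ for~$2\le s\le n-2$.
Hence
$$
N_{z-1}(G)-N_{z-1}^z=D_{z-1}-D_{z-2}=0.
$$
As~$N_{z-1}^z\ge1$, some~$X_t$ has at least~$z-1\ge3$ elements.
Since~$\lambda_1>\lambda_3$, the last part of Lemma~\ref{lem:order} shows that~$X_t$ is independent.
So~$X_t\cup\{v_t\}$ contains an independent set~$I$ of size~$z$.

Put~$W=V(G)\setminus I$ and~$w=n-z$, and let~$g$ be the number of nonadjacent pairs in~$I\times W$.
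From~$e(G)=e(K)$ we get
\begin{equation}\label{eq:count}
\eb(G[W])+g=\eb(T_{r-1}(w)).
\end{equation}
Choose~$u\in I$ with the fewest non-neighbors in~$W$, say~$y$.
Then~$g\ge yz$.
The~$w-y$ neighbors of~$u$ induce a $K_r$-free subgraph of~$G[W]$, and no part of~$T_{r-1}(w)$ is larger than~$z$.
Thus
$$
\eb(G[W])\ge\eb(T_{r-1}(w-y))\ge\eb(T_{r-1}(w))-y(z-1).
$$
Comparison with~\eqref{eq:count} gives~$y=0$, so~$G[W]$ is $K_r$-free.
Tur\'an's theorem and~\eqref{eq:count} now give~$g=0$ and~$G[W]\cong T_{r-1}(w)$.
Hence~$G\cong K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
Since~$f_i$ is convex and~$f_i(0)=0$, the ratio~$f_i(m)/m$ is largest at~$m=t_r(n)$.
The graph~$\Kb_n$ shows that the factor is optimal.
\end{proof}

\begin{example}\label{ex:six}
For~$n=6$, the sequence~$(\lambda_1,\dots,\lambda_5)$ is~$(6,6,5,3,0)$ when~$i=2$ and~$(5,5,4,2,0)$ when~$i=3$.
Table~\ref{tab:six} lists the resulting extremal values.
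For instance, a triangle-free graph with six vertices and eight edges has~$a_2\le34$, whereas~\eqref{eq:old} gives~$a_2\le38$.
\end{example}

\begin{table}[htbp]
\centering
\begin{tabular}{cclrrr}
\toprule
$r$ & $z$ & $T_r(6,z)$ & $a_1$ & $a_2$ & $a_3$\\
\midrule
$2,3$ & 5 & $K_{5,1}$ & 5 & 20 & 16\\
\midrule
2 & 4 & $K_{4,2}$ & 8 & 34 & 27\\
2 & 3 & $K_{3,3}$ & 9 & 39 & 31\\
\midrule
3 & 4 & $K_{4,1,1}$ & 9 & 40 & 32\\
3 & 3 & $K_{3,2,1}$ & 11 & 51 & 41\\
3 & 2 & $K_{2,2,2}$ & 12 & 57 & 46\\
\bottomrule
\end{tabular}
\caption{Extremal graphs on six vertices.}
\label{tab:six}
\end{table}

By Corollary~\ref{cor:ratio} for the star and~\eqref{eq:star}, $a_i(T_r(n))\ge\frac{t_r(n)}{n(n-1)}a_i(K_n)\ge\frac14a_i(K_n)$.
Also~$a_i(T_r(n))\le a_i(K_n)$ by~\eqref{eq:order}.
So~\eqref{eq:euler} gives, uniformly in~$i$ and~$r$,
\begin{equation}\label{eq:scale}
\lambda_1=\Theta\bigl(a_i(T_r(n))/n^2\bigr).
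\end{equation}

\begin{remark}
Three natural strengthenings of the above results are false.
\begin{enumerate}
\item Uniqueness can fail for~$z=3$.
By Lemma~\ref{lem:order}, $T_4(6,3)=K_{3,1,1,1}$ and~$K_{2,2,2}$ have the same $a$-numbers.
\item The ratio~$a_i(G)/a_i(T_r(n))$ in Corollary~\ref{cor:ratio} need not decrease with~$i$.
For~$G=K_{5,1}$ and~$r=2$ we have~$20/39<16/31$.
\item For other numbers of edges, there need not be one graph that maximizes all $a$-numbers.
Among graphs with eight vertices and at most four edges, only the perfect matching has~$a_4>0$.
It has~$a_2=6$, while $a_2(K_{1,4}\sqcup\Kb_3)=8$.
\end{enumerate}
We do not determine the exact maximum of~$a_i$ for those intermediate edge numbers.
However, $f_i(e^z)-f_i(e^{z+1})\le n\lambda_1$.
So by~\eqref{eq:scale}, for every~$0\le m\le t_r(n)$, the maximum over $K_{r+1}$-free graphs with at most~$m$ edges is $f_i(m)-O(a_i(T_r(n))/n)$.
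\end{remark}

\section{Proof of Theorem~\ref{thm:nonbip}}\label{sec:nonbip}

We begin with the exact result.

\begin{proof}[Proof of Theorem~\ref{thm:nonbip}\eqref{nb2}]
Put~$L_u=K_q\vee T_r(u-q)$.
Choose~$n_0\ge q+2$ such that~$L_u$ is the unique edge-extremal graph for all~$u\ge n_0$, and put~$M=\binom{n_0}2$.
Let~$n$ be large in terms of~$r$ and~$n_0$, and let~$G\not\cong L_n$ be an $H$-free graph on~$n$ vertices, ordered arbitrarily.
Put~$D_s=P_s(G)-P_s(L_n)$.

Fix~$s$, take~$U$ as in Lemma~\ref{lem:partial}(1), and let~$u=|U|$.
For~$n_0\le u'\le n$, the graph~$L_{u'}$ is an induced subgraph of the complete multipartite graph~$L_n$.
Hence Lemma~\ref{lem:partial} gives
\begin{equation}\label{eq:Ds}
D_s\ge\eb(G[U])-\eb(L_{u'})+s(u'-u).
\end{equation}
If~$u<n_0$, then~$u'=n_0$ gives~$D_s\ge s-M$.
If~$u\ge n_0$, then~$\eb(G[U])\ge\eb(L_u)$, and~$u'=u$ gives~$D_s\ge0$.
Suppose in addition that~$s\ge n/r$.
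If~$u=n$, then~$D_s\ge1$ by the uniqueness of~$L_n$.
If~$n_0\le u<n$, then~$u'=u+1$ gives $D_s\ge s-\lfloor(u-q)/r\rfloor\ge1$.

In all cases, then, $D_s\ge-M$ for every~$s$, $D_s\ge0$ for~$s\ge M$, and~$D_s\ge1$ for~$s\ge n/r$.
By~\eqref{eq:abel} and~\eqref{eq:chord},
$$
a_i(L_n)-a_i(G)\ge\lambda_{\lceil n/r\rceil}-M(\lambda_1-\lambda_M)
\ge\Bigl(\frac13-\frac{M^2}{n-2}\Bigr)\lambda_1>0.
$$
The required size of~$n$ does not depend on~$i$.
\end{proof}

For part~\eqref{nb1} we quote two results.
The \emph{decomposition family}~$\cF_H$ consists of the graphs obtained from~$H$ by deleting~$r-1$ classes of a proper $(r+1)$-coloring.
Let~$\biex(n,H)$ be the largest number of edges in a graph on~$n$ vertices containing no member of~$\cF_H$.
For~$\chi(H)=r+1\ge3$ and large~$n$,
\begin{equation}\label{eq:biex}
\ex(n,H)-t_r(n)=\Theta(\biex(n,H));
\end{equation}
this is the case~$m=2$ of~\cite[Theorem~1.2]{MQ}.

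The second result comes from the decomposition formula of Choi and Yoon~\cite[Theorem~1.1 and Corollary~1.2]{CY25}.
The $a$-numbers do not increase on passing to a subgraph, and for distinct nonadjacent vertices~$u,v$ of~$G$,
\begin{equation}\label{eq:reconnect}
a_i(G+uv)\ge a_i(G)+a_{i-1}(G^*).
\end{equation}
Here~$G^*$ is obtained by deleting~$u$ and~$v$ and turning the union of their neighborhoods into a clique.
In their formula all terms are nonnegative, and~$a_{i-1}(G^*)$ is the term indexed by~$\{u,v\}$.

\begin{proof}[Proof of Theorem~\ref{thm:nonbip}\eqref{nb1} and of the final assertion]
If~$H$ has a color-critical edge, then~\eqref{nb2} applies with~$q=0$ by~\cite{Sim68}, and all three expressions in~\eqref{nb1} vanish.
Assume that it has none.
Then each member of~$\cF_H$ has at least two edges, since otherwise two color classes could be merged after deleting at most one edge.
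So~$\biex(n,H)\ge1$.
By~\eqref{eq:scale} and~\eqref{eq:biex}, it suffices to prove that
\begin{equation}\label{eq:goal}
\ex_i(n,H)-a_i(T_r(n))=\Theta(\lambda_1\biex(n,H)),
\end{equation}
with constants depending only on~$H$.
This also shows that~$T_r(n)$ is not extremal.

Put $\varepsilon=\max_{u\le n}(\ex(u,H)-t_r(u))$.
For~$u\ge|V(H)|$, adding isolated vertices shows that~$\biex(u,H)$ is nondecreasing in~$u$.
Hence~\eqref{eq:biex} and~$\biex(n,H)\ge1$ give~$\varepsilon=O(\biex(n,H))$.
By Proposition~\ref{prop:all}, every $H$-free graph~$G$ on~$n$ vertices has $a_i(G)\le a_i(T_r(n))+\varepsilon\lambda_1$.
This is the upper bound in~\eqref{eq:goal}.

For the lower bound we use the construction of~\cite{Allen,MQ}.
Start with an $\cF_H$-free graph with~$n$ vertices and~$\biex(n,H)$ edges.
Passing to a suitable set of~$\lceil n/r\rceil$ vertices and then to a maximum cut, we obtain a bipartite $\cF_H$-free graph~$F$ with $e(F)\ge\biex(n,H)/(4r^2)$.
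Place~$F$ in a largest part~$V_1$ of~$T_r(n)$, and call the result~$G$.
A copy of~$H$ in~$G$ would be properly colored by the two sides of~$F$ and the other~$r-1$ parts, which would put a member of~$\cF_H$ in~$F$.
So~$G$ is $H$-free.

Add the edges of~$F$ to~$T_r(n)$ one at a time.
At each step, every vertex outside~$V_1$ is adjacent to all other vertices in the graph~$G^*$ of~\eqref{eq:reconnect}.
So~$G^*$ contains~$S_{n-2,|V_1|-2}$, and the step raises~$a_i$ by at least $\lambda_{|V_1|-1}\ge\lambda_1/3$.
Therefore $a_i(G)\ge a_i(T_r(n))+e(F)\lambda_1/3$, which completes the proof of~\eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem~\ref{thm:bip}}\label{sec:bip}

For sparse graphs, $\ha_i$ can be much larger than~$a_i$.
We therefore use it only for the edges at a few vertices of large degree.
For~$B\subseteq V(G)$, let~$G_B$ be the spanning subgraph formed by the edges that meet~$B$.

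\begin{lemma}\label{lem:split}
Let~$1\le k\le i$, and let~$\Gamma$ be the set of chains $S_1\subset\cdots\subset S_k$ in~$\cE(G)$ with~$|S_j|=2j$ and~$S_1\cap B=\varnothing$.
Then
$$
a_i(G)\le\ha_i(G_B)+|\Gamma|\,a_{i-k}(K_{n-2k}).
$$
\end{lemma}

\begin{proof}
Fix a set~$S$ of~$2i$ vertices, and let~$\Gamma_S$ consist of the chains in~$\Gamma$ with~$S_k\subseteq S$.
For~$\gamma\in\Gamma_S$, the flags of~$S$ beginning with~$\gamma$ correspond to the flags of~$S\setminus S_k$.
Restricting~$\omega\in Z_G(S)$ to them gives an element~$\omega_\gamma$ of~$Z(S\setminus S_k)$, a space of dimension~$E_{2i-2k}$.
If every~$\omega_\gamma$ is zero, then~$\omega$ is supported on flags whose first member is an edge meeting~$B$, that is, $\omega\in\widehat Z_{G_B}(S)$.
Thus
$$
a(G[S])\le\dim\widehat Z_{G_B}(S)+|\Gamma_S|E_{2i-2k}.
$$
Sum over~$S$, noting that each chain in~$\Gamma$ belongs to~$\Gamma_S$ for~$\binom{n-2k}{2i-2k}$ sets~$S$.
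\end{proof}

Let~$H$, $p$ and~$\sigma$ be as in Theorem~\ref{thm:bip}.
Let~$G$ be an $H$-free graph on~$n$ vertices, with vertices~$w_1,\dots,w_n$ of degrees~$d_1\ge\cdots\ge d_n$.
Implied constants may depend on~$H$ and~$\sigma$.
Degree estimates like the next one underlie the results of~\cite{FK,GLMP}.

\begin{lemma}\label{lem:connected}
We have~$d_j=O(nj^{-1/\sigma})$.
For fixed~$q\ge2$, the number of connected induced subgraphs of order~$q$ that avoid~$w_1,\dots,w_b$ is
\begin{equation}\label{eq:tail}
O\Bigl(n^{q-1}\sum_{b<j\le n}j^{-(q-1)/\sigma}\Bigr).
\end{equation}
In particular, the number of all connected induced subgraphs of order~$q$ is
\begin{equation}\label{eq:conn}
O\bigl(n^{q-\min\{1,(q-1)/\sigma\}}\log n\bigr),
\end{equation}
and the logarithm may be dropped if~$q=2$ or~$q-1>\sigma$.
\end{lemma}

\begin{proof}
Split~$w_{j+1},\dots,w_n$ into at most~$n/j$ sets of size at most~$j$.
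Each of them, together with~$w_1,\dots,w_j$, spans~$O(j^{2-1/\sigma})$ edges.
Hence $jd_j\le d_1+\cdots+d_j=O(nj^{1-1/\sigma})$.

A connected set whose vertex of least index is~$w_j$ can be grown from~$w_j$ by repeatedly adding a neighbor of a chosen vertex, and all its vertices have degree at most~$d_j$.
So there are at most~$(q-1)!\,d_j^{q-1}$ such sets of size~$q$.
This proves~\eqref{eq:tail}, and~$b=0$ gives~\eqref{eq:conn}.
If~$q-1>\sigma$ the series in~\eqref{eq:tail} converges, and if~$q=2$ we use~$e(G)\le\ex(n,H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
\eqref{b1}
Put~$A=a_i(K_{1,n-1})=\Lambda(n-1)$.
The graph~$K_{p-1,n-p+1}$ is $H$-free.
By the equality case of~\eqref{eq:vertex}, with the part of size~$p-1$ last,
$$
a_i(K_{p-1,n-p+1})=\sum_{\ell=1}^{p-1}\bigl(\Lambda(n-\ell)-\Lambda(\ell-1)\bigr)=(p-1)A-O(\lambda_1).
$$
Since~$\lambda_1=O(A/n)$ by~\eqref{eq:star} and~\eqref{eq:euler}, this proves the lower bound.

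For the upper bound, fix~$b\ge p$, and apply Lemma~\ref{lem:split} with~$B=\{w_1,\dots,w_b\}$ and~$k=\lfloor\sigma\rfloor+1$.
Note that~$2\le k\le i$.
The $o$-terms below may depend on~$b$, but not on~$i$ or~$G$.

Let~$h=|V(H)|$.
As~$H\subseteq K_{p,h}$, any~$p$ vertices of~$G$ have fewer than~$h$ common neighbors.
So at most~$h\binom bp$ vertices have~$p$ or more neighbors in~$B$, and
$$
d_1+\cdots+d_b\le(p-1)n+bh\binom bp.
$$
Order~$G_B$ with~$B$ last.
The vertices outside~$B$ have~$m_t=t-1$ and contribute nothing to~\eqref{eq:vertex}.
If~$v_t=w_j\in B$, then~$t-1-m_t\le d_j$ and~$t-1\ge n-b$.
Since~$(\lambda_\ell)$ is nonincreasing,
$$
\Lambda(t-1)-\Lambda(m_t)\le\frac{t-1-m_t}{t-1}\,\Lambda(t-1)\le\frac{d_j}{n-b}\,A.
$$
Hence
\begin{equation}\label{eq:GB}
\ha_i(G_B)\le(p-1+o(1))A.
\end{equation}

Next we bound~$|\Gamma|$.
Each set is the top member~$S_k$ of at most~$(2k)!$ chains, so it is enough to count the possible sets~$S_k$.
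There are three kinds.
\begin{itemize}
\item If~$S_k$ meets~$B$, it contains the edge~$S_1$ and a further vertex from~$B$.
There are at most $e(G)\,b\,n^{2k-3}=o(n^{2k-1})$ such sets.
\item Suppose that~$G[S_k]$ has at least two components, of even orders~$q_1,q_2,\dots$.
Then $\sum_j\min\{1,(q_j-1)/\sigma\}>1$.
This is clear if some term equals~$1$, and otherwise the sum is at least $\sum_jq_j/(2\sigma)=k/\sigma>1$.
By~\eqref{eq:conn}, there are~$o(n^{2k-1})$ such sets.
\item If~$G[S_k]$ is connected and avoids~$B$, then~\eqref{eq:tail} gives $O(b^{-\delta}n^{2k-1})$ sets, where $\delta=(2k-1)/\sigma-1>0$ and the constant does not depend on~$b$.
\end{itemize}
By~\eqref{eq:star} and~\eqref{eq:euler}, $a_{i-k}(K_{n-2k})=O(n^{1-2k}A)$.
Thus Lemma~\ref{lem:split} and~\eqref{eq:GB} give
$$
a_i(G)\le\bigl(p-1+O(b^{-\delta})+o(1)\bigr)A.
$$
As~$b$ is arbitrary, \eqref{b1} follows.

\eqref{b2}
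For every even~$q$ with~$2\le q\le2i$, Lemma~\ref{lem:connected} shows that~$G$ has $O(n^{q-q/(2\sigma)})$ connected induced subgraphs of order~$q$.
Indeed, this is immediate for~$q=2$.
For~$q-1>\sigma$ it follows from~$q/(2\sigma)\le1$.
In the remaining cases it follows from~$q-1>q/2$, which absorbs the logarithm.
Multiplying over components, we find that~$\cE(G)$ has~$O(n^{2i-i/\sigma})$ members of size~$2i$.
Each contributes at most~$E_{2i}$ to~$a_i(G)$, which proves the upper bound.

The lower bound is trivial for~$i=1$.
If~$i\ge2$, then~$\sigma\ge2$, so~$\ex(n,H)/n\to\infty$.
An $H$-free graph~$G$ with~$\ex(n,H)$ edges has at least $(\ex(n,H)-2in)^i/i!$ matchings of size~$i$.
Hence~$\Omega(\ex(n,H)^i)$ of its sets~$S$ of size~$2i$ carry a perfect matching.
A perfect matching has $a$-number~$1$, so each such~$S$ has~$a(G[S])\ge1$ by the monotonicity recalled in Section~\ref{sec:nonbip}.
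\end{proof}

\begin{remark}
For fixed~$i$, the number~$a_i(K_{1,n-1})$ has order~$n^{2i-1}$.
So if~$p\ge2$ and~$\ex(n,H)=\Theta(n^\gamma)$, Theorem~\ref{thm:bip} gives
$$
\ex_i(n,H)=\Theta\bigl(n^{\max\{i\gamma,\,2i-1\}}\bigr)
\qquad\text{for every fixed }i\ge1.
$$
In particular, the conclusion of~\eqref{b1} is false for~$i<1/(2-\gamma)$.
\end{remark}

\end{document}
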